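# Cubic law for the ac resistivity of *d*-wave ceramic superconductors

Claude

*Autonomous unpublished manuscript*

*We study analytically a three-dimensional lattice of 0 and π Josephson junctions with finite self-inductance, driven by an ac current of amplitude $I_0$. Simulations have found that the peak of its nonlinear resistivity grows as $I_0^{-\alpha}$, with $\alpha\approx1.1$ or, at weaker currents, $\alpha\approx0.5$. We prove that the asymptotic exponent at any fixed frequency is $\alpha=0$. At every positive temperature, the third harmonic of the steady-state voltage is at most a constant times $I_0^3$, uniformly in the system size and the disorder. This includes critical points and the chiral glass phase. We also prove size-independent lower bounds on the linear resistivity. One holds at all temperatures at nonzero frequency. The other holds down to zero frequency, above a temperature that tends to zero for strong screening.*

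## I. Introduction

A high-temperature ceramic superconductor can be viewed as a network of grains joined by weak links. For *d*-wave pairing some of the links are π junctions, with negative coupling [1]. A random network of this kind with magnetic screening accounts for the paramagnetic Meissner effect [2]. Monte Carlo studies indicate that it freezes into a chiral glass at a temperature $T_{cg}$ [3].

Yamao *et al.* [4] looked for this transition in the ac resistivity of YBa$_2$Cu$_4$O$_8$. For a current $I(t)=I_0\cos\omega t$, the linear and nonlinear resistivities are

$$
\rho_0=\frac{\mathrm{Re}\,V_\omega}{I_0},\qquad \rho_2=\frac{4\,\mathrm{Re}\,V_{3\omega}}{I_0^3},\qquad V_{n\omega}=2\,\overline{V(t)e^{-in\omega t}},\tag{1}
$$

where the bar is the average over a period. They found that $|\rho_2|$ peaks at a temperature $T_p$ where $\rho_0$ is still nonzero, and that the peak height grows as $I_0^{-\alpha}$.

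Li and Domínguez [5] reproduced both features by Langevin simulations, with $\alpha=1.1\pm0.6$. (Their definitions differ from Eq. (1) by a time shift and a factor of two.) They also inferred that $\rho_0>0$ at all $T>0$. A more precise study by Li, Zung and Domínguez [6] gave $\alpha=0.5\pm0.1$ at the weakest currents, for all inductances examined and for both *s*- and *d*-wave pairing. This was compared with the critical scaling form $\alpha=(5-z)/2$, where $z$ is the dynamical exponent [6–8]. Reference [9] reviews this work.

Scaling arguments for glasses suggest that a nonzero frequency should cut off such a divergence [10], but we know of no proof for an extended network. Exact solutions exist for one junction [11]. Perturbation theory gives $V_{3\omega}=O(I_0^3)$ in a finite sample, but its constant involves the longest relaxation time, which diverges with the size. Size-independent response expansions for quantum lattices rely on a gapped ground state [12].

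This paper has two aims. The first is to prove that $\rho_0$ stays positive in the thermodynamic limit, Eqs. (9) and (10). The second and main one is to determine $\alpha$. We show that

$$
|V_{3\omega}|\le\Lambda^{A}I_0^3,\qquad \Lambda=2+\frac1T+\frac1\omega+\frac1{\mathcal L},\tag{2}
$$

for every size, amplitude and realization of the couplings. Here $\mathcal L$ is the self-inductance and $A$ is an absolute constant. No assumption is made about correlations or relaxation times. Together with a lower bound on the peak height, Eq. (2) gives $\alpha=0$.

## II. Model

We use the model and the reduced units of Ref. [5]. The grains fill a cube of $L^3$ sites, $L\ge2$, with open boundaries. There are $N=L^2(L-1)$ links in each direction, and link $b$ carries a gauge-invariant phase difference $\theta_b$. The Hamiltonian is

$$
\mathcal H=-\sum_bJ_b\cos\theta_b+\tfrac12\,\theta\cdot K\theta,\qquad \theta\cdot K\theta=\frac1{\mathcal L}\sum_p(\mathrm{curl}\,\theta)_p^2,\tag{3}
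$$

where $p$ runs over the plaquettes. We assume only $|J_b|\le1$. This covers the $\pm J$ model and, after rescaling, the *s*-wave model of Ref. [6]. The resistively shunted junction equations are

$$
\dot\theta=-\nabla\mathcal H+I(t)\,\mathbf e+\eta,\qquad \langle\eta_b(t)\eta_{b'}(t')\rangle=2T\delta_{bb'}\delta(t-t').\tag{4}
$$

Here $\nabla=(\partial_b)$ is the gradient in $\theta$, and $\mathbf e_b$ is 1 on links along $y$ and 0 otherwise.

The matrix $K$ annihilates the lattice gradient $dh$ of any site function $h$, so $K\mathbf e=0$. It couples only links whose midpoints satisfy $|b-b'|\le1$, and its absolute row sums are at most $16/\mathcal L$. Extending $\theta$ by zero and taking a Fourier transform gives $0\le K<12/\mathcal L$.

We identify configurations that differ by $2\pi\,dh$ with integer $h$. The configuration space is then a torus times a Euclidean space on which $K$ is positive definite, so the Gibbs density $\mu\propto e^{-\mathcal H/T}$ is normalizable. The drift is a confining linear term plus a smooth bounded one. Each finite sample therefore has a unique periodic steady state, with a smooth positive density $\nu(\theta,t)$ and Gaussian tails. From now on $\langle\cdot\rangle$ is the average in this state.

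Define

$$
\mathcal G=T\nabla^2-\nabla\mathcal H\cdot\nabla,\quad D=\mathbf e\cdot\nabla,\quad u=T\nabla\ln(\nu/\mu),\quad v=I\mathbf e-u .
$$

The Fokker–Planck equation is $\partial_t\nu=-\nabla\cdot(\nu v)$. Integration by parts gives, for a function $F$ and a vector field $X$,

$$
\frac{d}{dt}\langle F\rangle=\langle\partial_tF+v\cdot\nabla F\rangle=\langle(\partial_t+\mathcal G+ID)F\rangle,\tag{5}
$$

$$
\langle u\cdot X\rangle=\langle X\cdot\nabla\mathcal H-T\nabla\cdot X\rangle.\tag{6}
$$

The voltage per link is

$$
V=\frac{\langle\mathbf e\cdot v\rangle}{N}=I-\frac{\langle S\rangle}N,\qquad S=D\mathcal H=\sum_bs_b,\quad s_b=\mathbf e_bJ_b\sin\theta_b .\tag{7}
$$

The free energy $T\langle\ln(\nu/\mu)\rangle$ is periodic and has time derivative $\langle u\cdot v\rangle$. Hence $\overline{\langle u\cdot v\rangle}=0$, and

$$
\overline{\langle|v|^2\rangle}=N\,\overline{IV}=\tfrac12N\rho_0I_0^2,\qquad 
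\overline{\langle|u|^2\rangle}=\overline{I\langle S\rangle}=\tfrac12N(1-\rho_0)I_0^2 .\tag{8}
$$

In particular, $0\le\rho_0\le1$.

## III. Results

### A. Linear resistivity

For all $T>0$ and all amplitudes,

$$
\rho_0\ge\Big(\frac{\omega}{1+\omega}\Big)^2,\qquad |V_{3\omega}|^2\le\rho_0(1-\rho_0)\,I_0^2 .\tag{9}
$$

To prove the first inequality, note that $|\nabla S|^2\le N$. Equation (5) then gives $(d\langle S\rangle/dt)^2\le N\langle|v|^2\rangle$. Average over a period and keep only the in-phase first harmonic of $\langle S\rangle$. This yields $\omega(1-\rho_0)\le\sqrt{\rho_0}$, and the claim follows from $1-\sqrt{\rho_0}\le1-\rho_0$. The second inequality follows from $V^2\le\langle|v|^2\rangle/N$, Eq. (8) and Parseval's identity.

The lower bound in Eq. (9) vanishes with $\omega$, so it does not exclude superconductivity. The next bound does. There is an absolute constant $a>0$ such that

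$$
\rho_0\ge a\,e^{-16/T}\qquad\text{whenever}\qquad T\ge\min(15,\;84/\mathcal L).\tag{10}
$$

It holds for all sizes, couplings, amplitudes and frequencies. It also holds for $V/I$ under a dc current.

We use a trial field, as in variational bounds on entropy production [13]. Let $X(\theta)$ be bounded and satisfy $\nabla\cdot(\mu X)=0$ weakly. Then $\langle u\cdot X\rangle=T\int\mu X\cdot\nabla(\nu/\mu)=0$, so $\langle v\cdot X\rangle=I\langle\mathbf e\cdot X\rangle$. If $\mathbf e\cdot X>0$, the Schwarz inequality and Eq. (8) give

$$
\rho_0\ge\frac{(\inf\mathbf e\cdot X)^2}{N\sup|X|^2}.\tag{11}
$$

The same argument applies to $V/I$ in a dc steady state. We construct $X$ in three steps.

*Smoothing.* We split off an independent Gaussian on each link, a familiar device in spin systems [14]. Put $\sigma^2=T\mathcal L/12$ and $Q=K(T-\sigma^2K)^{-1}$. Consider the joint weight

$$
e^{-\varphi\cdot Q\varphi/2}\prod_bg_b(\theta_b|\varphi_b),\qquad g_b(\theta|\varphi)=\exp\Big[\frac{J_b\cos\theta}{T}-\frac{(\theta-\varphi)^2}{2\sigma^2}\Big].
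$$

Integrating over $\varphi$ in the eigenbasis of $K$ recovers $\mu$.

Let $z_b(\varphi)=\int g_b\,d\theta$. Under the condition in Eq. (10), $\min z_b/\max z_b\ge7/8$. For $T\ge15$ this follows from $e^{-2/T}>7/8$. For $\sigma^2\ge7$, the Fourier series of $z_b$ shows that its relative deviation from its mean is at most $2\sum_{n\ge1}e^{-n^2\sigma^2/2}<1/15$, which gives the same ratio.

Given $\varphi$, generate $\theta_b$ by applying the inverse distribution function of $g_b/z_b$ to an independent uniform variable. With that variable held fixed,

$$
\gamma_b\equiv\frac{\partial\theta_b}{\partial\varphi_b}
=\frac{\iint_{\theta''<\theta_b<\theta'}(\theta'-\theta'')\,g_b(\theta')g_b(\theta'')\,d\theta'd\theta''}{\sigma^2z_b\,g_b(\theta_b)} .
$$

This equals 1 for $J_b=0$. The cosine changes each of the four factors $g_b$ or $z_b$ by at most $e^{\pm1/T}$, so $e^{-4/T}\le\gamma_b\le e^{4/T}$.

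*Clusters.* In the manner of Fortuin and Kasteleyn [15], given $\varphi$, declare each link open independently with probability $1-\min z_b/z_b(\varphi_b)\le1/8$. Conditional on the set of open links, $\varphi$ has weight $e^{-\varphi\cdot Q\varphi/2}\prod_{\rm open}(z_b-\min z_b)$.

Take $y$ as the upward direction. A lattice step costs 0 if it goes down or uses an open link, and 1 otherwise. Let $h(\mathbf n)$ be the least cost of a path from the bottom face to site $\mathbf n$. Then $|(dh)_b|\le1$ on all links, $(dh)_b=0$ on open links, and $(dh)_b\ge0$ on $y$ links.

Since $Q\,dh=0$, the shift $\varphi\to\varphi+t\,dh$ preserves the conditional weight. It therefore preserves the law $\mu$ of $\theta$. Differentiating at $t=0$ shows that

$$
X_b(\theta)=\mathbb E\,[\gamma_b\,(dh)_b\mid\theta]
$$

satisfies $\nabla\cdot(\mu X)=0$. Moreover,

$$
|X|^2\le3Ne^{8/T},\qquad \mathbf e\cdot X\ge e^{-4/T}\sum_{\mathbf n\in\text{top face}}\mathbb E\,[h(\mathbf n)\mid\theta].\tag{12}
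$$

*Path counting.* The last step is a Lipschitz percolation estimate [16]. Set $\xi=0.36$ and define $\lambda>0$ by $\frac18+\frac78e^{-\lambda}=\xi^2$. Given $(\varphi,\theta)$ the links are still independent. A self-avoiding path from bottom to top with $n_v$ vertical and $n_l$ lateral steps therefore has $\mathbb E\,e^{-\lambda\,\rm cost}\le\xi^{L-1}\xi^{n_v+2n_l}$.

Nonempty vertical runs have total weight $B=2\xi/(1-\xi)=9/8$. Each lateral step after the first, together with the possibly empty run before it, has weight at most $\xi^2(3+4B)=0.972$. Summing over the paths that end at a top site gives

$$
\mathbb E\,[e^{-\lambda h(\mathbf n)}\mid\theta]\le\xi^{L-1}\Big[1+B+\frac{4\xi^2(1+B)^2}{1-0.972}\Big]<86\,\xi^{L-1}.
$$

For $L\ge6$, Jensen's inequality gives $\mathbb E[h(\mathbf n)|\theta]\ge a'(L-1)$ with an absolute $a'>0$. For $L\le5$ the same holds, because all links are closed with probability bounded below. Equations (11) and (12) now prove Eq. (10).

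### B. Nonlinear resistivity

We next prove Eq. (2). The difficulty is that the steady state of a large sample need not be globally close to equilibrium, however weak the drive. We therefore use the dynamics only over a finite time window, with smooth filters like those of Ref. [17]. The error is controlled by relative entropy production [18].

Write $\epsilon=I_0$ and $\tau_0=(32\Lambda)^2$. We use the time scales $\tau=2^j\tau_0\le\epsilon^{-\zeta}$, $j\ge0$, and call the largest one $\tau_*$. Here $\zeta>0$ is a sufficiently small absolute constant. If there is no such scale, Eq. (9) gives $|V_{3\omega}|\le\epsilon\le\tau_0^{2/\zeta}\epsilon^3$, which is Eq. (2).

The letter $c$ denotes absolute exponents that may change from line to line. An arbitrarily large integer $k$ will also appear. The notation $X\prec Y$ means $X\le C_k\tau^cY$, where $C_k$ depends only on $k$. **No exponent $c$ depends on $k$ or $\zeta$.** We can therefore choose $\zeta$ first and $k$ afterwards.

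Consider families $f=(f_x)$ of smooth complex observables, labelled by links $x$. We call $f$ *local* at scale $\tau$ if, for every $j\ge0$ and all $\theta$,

$$
|\partial_{b_1}\cdots\partial_{b_j}f_x|\le\tau^{c_j}\exp\big(-\max_i|b_i-x|/\tau^{c_j}\big).\tag{13}
$$

For $j=0$ the exponential is absent. Sums, products and $D$ preserve locality. If $f$ is local, so is the family $(\partial_b\sum_xf_x)_b$. Only boundedly many operations will be applied to the local family $s$, so the exponents $c_j$ remain absolute.

**Lemma 1.** *Let $P_t=e^{t\mathcal G}$. For any $\tau\ge\tau_0$, if $f$ is local then so is $P_tf$, uniformly for $0\le t\le4\tau$.*

*Proof.* We first bound the derivatives without spatial decay. The first variation of the undriven flow obeys $\dot\xi=-\mathcal H''\xi$, and the Hessian satisfies $\mathcal H''\ge-1$. Higher variations obey the same equation, with sources that are linkwise products of lower variations with bounded coefficients. For $t\le1$ and unit initial directions, all variations thus have Euclidean norms bounded independently of $L$.

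It follows that the derivatives of $P_tf_x$ of any fixed order are at most $\tau^c$ for $t\le1$. For later times we use the Bismut–Elworthy–Li formula [19],

$$
\xi_0\cdot\nabla P_tF=\frac1{t\sqrt{2T}}\,\mathbb E\Big[F(\theta_t)\int_0^t\xi_{t'}\cdot d\mathcal W_{t'}\Big],
$$

where $\mathcal W$ is the driving Wiener process. Differentiate it and apply the Itô isometry. For $t\le1$, this shows that $P_t$ gains one bounded derivative, in Euclidean multilinear norms, at the cost of a constant times $1+(tT)^{-1/2}$. Taking $j$ steps of length $1/j$ bounds the $j$th derivatives of $P_tf_x$ by $C_j\Lambda^j\sup|f_x|$ for all $t\ge1$.

For the spatial decay, note that $\mathcal H''$ has range 1 and absolute row sums at most $16\Lambda$. Hence

$$
\Big|\frac{\partial\theta_{b'}(t)}{\partial\theta_b(0)}\Big|\le\sum_{n\ge|b-b'|}\frac{(16\Lambda t)^n}{n!}\le e^{\tau^2-|b-b'|}\qquad(t\le7\tau).\tag{14}
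$$

This gives $|\partial_bP_tf_x|\le\tau^c\exp(\tau^2-|b-x|/\tau^c)$.

For higher derivatives, differentiate first along the most distant link. Then apply Landau's inequality $\|g'\|_\infty^2\le4\|g\|_\infty\|g''\|_\infty$ along each remaining coordinate. Each application takes a square root of the bound and costs a factor $\tau^c$. Finally, combine this with the uniform bound through $\min(1,z)\le z^{1/\tau^2}$ to obtain Eq. (13). ∎

Fix a smooth function $\chi$ equal to 1 on $[0,1]$ and to 0 on $[2,\infty)$. For integers $n\ne0$ define

$$
R_n=\int_0^\infty\!\chi(t/\tau)\,e^{-in\omega t}P_t\,dt,\qquad 
W_n=-\frac1\tau\int_0^\infty\!\chi'(t/\tau)\,e^{-in\omega t}P_t\,dt .
$$

Both operators preserve locality, and integration by parts gives

$$
(in\omega-\mathcal G)R_n=1-W_n.\tag{15}
$$

We average over links, time and the steady state, and write

$$
\langle\!\langle f\rangle\!\rangle=\frac1{3N}\sum_x\overline{\langle f_x\rangle},\qquad 
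[f]_n=\langle\!\langle e^{-in\omega t}f\rangle\!\rangle,\qquad 
\|f\|=\langle\!\langle|f|^q\rangle\!\rangle^{1/q},\quad q=\tfrac87 .
$$

In $\|\nabla f\|$, the modulus is the Euclidean length of $\nabla f_x$. By Eq. (7), $V_{3\omega}=-6[s]_3$.

At the largest scale $\tau_*$, we subtract from $u$ its approximate linear response:

$$
G=\sum_xR_1s_x,\quad \Phi=\epsilon\,\mathrm{Re}(e^{i\omega t}G),\quad w=u-\nabla\Phi,\quad \delta^2=\langle\!\langle w^2\rangle\!\rangle .\tag{16}
$$

For small $\zeta$ we have $|\partial_b\Phi|\le\epsilon\tau_*^c\le\epsilon^{1/2}$. The same $w$ and $\delta$ are used at every scale. We set

$$
\Delta_\tau=\tau^{-k}+\delta^{7/4}.
$$

**Lemma 2.** *For local $g$ and $n\neq0$,*

$$
\|g\|+\|\nabla g\|\le32\Lambda\,\|(in\omega-\mathcal G)g\|+\tau^c(\delta^{7/4}+e^{-\tau}).\tag{17}
$$

*Proof.* At each time, $\mathcal G_\nu=\mathcal G+u\cdot\nabla$ is symmetric in the actual state:

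$$
\langle f\,\mathcal G_\nu g\rangle=-T\langle\nabla f\cdot\nabla g\rangle .
$$

We first derive the standard $L^q$ resolvent bound for such an operator [20]. Let $f=(in\omega-\mathcal G_\nu)g$, let $m=(|g|^2+\beta)^{1/2}$ with $\beta>0$, and let $\mathcal E=\langle\!\langle m^{q-2}|\nabla g|^2\rangle\!\rangle$. Then

$$
\langle\!\langle fg^*m^{q-2}\rangle\!\rangle=in\omega\langle\!\langle|g|^2m^{q-2}\rangle\!\rangle+T\langle\!\langle\nabla g\cdot\nabla(g^*m^{q-2})\rangle\!\rangle .
$$

The last term has real part at least $(q-1)T\mathcal E$, and its imaginary part has modulus at most $T\mathcal E$. By Hölder's inequality, the left side has modulus at most $\|f\|\|m\|^{q-1}$, and $\|\nabla g\|^2\le\mathcal E\|m\|^{2-q}$. Letting $\beta\to0$ gives $\omega\|g\|\le8\|f\|$ and $T\|\nabla g\|^2\le7\|f\|\|g\|$. Therefore

$$
\|g\|+\|\nabla g\|\le16\Lambda\big(\|(in\omega-\mathcal G)g\|+\|u\cdot\nabla g\|\big).\tag{18}
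$$

It remains to bound the last term. Splitting the sum at a distance $\tau^c$ from $x$, locality gives

$$
\sum_b|\partial_bg_x|\le\tau^{c'}(|\nabla g_x|+e^{-\tau})\tag{19}
$$

with an absolute $c'$. Put $\kappa=\tau^{-c'}/(64\Lambda)$, which exceeds $\epsilon^{1/2}$ for small $\zeta$. Then

$$
|u_b|\le\kappa+|w_b|\le2\kappa+\kappa^{-1}|w_b|^{7/4}.
$$

By Eq. (19), the term $2\kappa$ contributes at most $\frac12(\|\nabla g\|+e^{-\tau})$ to the right side of Eq. (18). Its gradient part is absorbed on the left. The other term contributes at most $\tau^c\||w|^{7/4}\|=\tau^c\delta^{7/4}$, by Eq. (13) and Young's convolution inequality. ∎

The power $7/4>1$ of $\delta$ is the reason for using an exponent $q<2$.

**Lemma 3.** *Let $f$ be local, let $n\ne0$, and let $\psi$ be a fixed smooth function supported in $[1,4]$. Then $g=\int\psi(t/\tau)e^{-in\omega t}P_tf\,dt$ satisfies*

$$
\|g\|+\Big\|\sum_b|\partial_bg|\Big\|\prec\Delta_\tau .\tag{20}
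$$

*In particular this holds for $g=W_nf$. Also,*

$$
\|DR_nf\|\prec\|f\|+\Delta_\tau .\tag{21}
$$

*Proof.* Let $g_j$ be $g$ with $\psi$ replaced by $\tau^{-j}\psi^{(j)}$. Then $(in\omega-\mathcal G)g_j=g_{j+1}$. The families $\tau^jg_j/\sup|\psi^{(j)}|$ are local with exponents independent of $j$. Since $32\Lambda\le\tau^{1/2}$, Lemma 2 gives

$$
\|g_j\|+\|\nabla g_j\|\le\tau^{1/2}\|g_{j+1}\|+C_j\tau^{c-j}(\delta^{7/4}+e^{-\tau}).
$$

Iterate $2k$ times and use $\|g_{2k}\|\le C_k\tau^{c-2k}$. With Eq. (19), this proves Eq. (20). Equation (21) follows by applying Lemma 2 to $R_nf$ and using Eqs. (15), (19) and (20). ∎

Taking the $n$th harmonic of Eq. (5) for the observable $R_nf$, we obtain the exact recursion

$$
[f]_n=[W_nf]_n+\frac\epsilon2\big([DR_nf]_{n-1}+[DR_nf]_{n+1}\big).\tag{22}
$$

It can be iterated as long as the index is nonzero. Thus, for local $f$,

$$
|[f]_n|\prec\Delta_\tau+\epsilon^{\min(|n|,3)}.\tag{23}
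$$

Equation (8) only shows that $\delta$ is roughly of order $\epsilon$, which is too large to control the third harmonic. The next lemma gains a further power.

**Lemma 4.** *At the scale $\tau_*$, $\delta\prec\epsilon^2$.*

*Proof.* We work at the scale $\tau_*$ throughout. Let $r=\sum_xW_1s_x$, so that $(i\omega-\mathcal G)G=S-r$. Equations (6) and (5) give two expressions for the same average:

$$
\overline{\langle u\cdot\nabla\Phi\rangle}=-\overline{\langle\mathcal G\Phi\rangle}=\overline{\langle\partial_t\Phi+ID\Phi\rangle}.
$$

Expand $|u-\nabla\Phi|^2$, use each expression once, and use Eq. (8). With $Y=\mathbf e-\nabla G$, this gives

$$
\begin{aligned}
3N\delta^2&=\overline{\langle IS+\mathcal G\Phi-\partial_t\Phi\rangle}-\overline{\langle(I\mathbf e-\nabla\Phi)\cdot\nabla\Phi\rangle}\\
&=\epsilon\,\mathrm{Re}\,\overline{e^{i\omega t}\langle r\rangle}
-\frac{\epsilon^2}2\mathrm{Re}\,\overline{e^{2i\omega t}\langle Y\cdot\nabla G\rangle}
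-\frac{\epsilon^2}2\mathrm{Re}\,\overline{\langle Y^*\cdot\nabla G\rangle}.
\end{aligned}\tag{24}
$$

Per link, the first term has modulus $\prec\epsilon\Delta_\tau$ by Eq. (20). The second has modulus $\prec\epsilon^2(\Delta_\tau+\epsilon^2)$ by Eq. (23).

The third term does not oscillate, and its smallness comes from a cancellation. Take the gradient of the equation for $G$ and use $\nabla S=\mathcal H''\mathbf e$:

$$
i\omega\nabla G=-\mathcal GY+\mathcal H''Y-\nabla r .
$$

Multiply by $Y^*$, average, and take the imaginary part. The Hessian drops out because it is real and symmetric. So does $\mathcal G_\nu$ in $\mathcal G=\mathcal G_\nu-u\cdot\nabla$. What remains is

$$
\omega\,\mathrm{Re}\langle Y^*\cdot\nabla G\rangle=\langle(w+\nabla\Phi)\cdot Z\rangle-\mathrm{Im}\langle Y^*\cdot\nabla r\rangle,\qquad Z=\mathrm{Im}\sum_bY_b^*\nabla Y_b .
$$

The components of $Z$ form a local family. We bound the three terms per link, after averaging over a period:

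- The term $w\cdot Z$ is $\prec\delta$, by the Schwarz inequality.
- The term $\nabla\Phi\cdot Z$ is $\epsilon$ times a first harmonic of a local family. It is $\prec\epsilon(\Delta_\tau+\epsilon)$ by Eq. (23).
- The term $Y^*\cdot\nabla r$ is $\prec\Delta_\tau$, by Eq. (20).

For $k\ge4/\zeta$ we have $\tau_*^{-k}\le2^k\epsilon^4$. Equation (24) then yields

$$
\delta^2\prec\epsilon\,\delta^{7/4}+\epsilon^2\delta+\epsilon^4 .
$$

The number $\delta$ is finite by Eq. (8). Whichever term on the right is largest, it follows that $\delta\prec\epsilon^2$. ∎

*Proof of Eq. (2).* Apply Eq. (22) three times at the scale $\tau_*$, starting from $[s]_3$. By Lemmas 3 and 4, the $W$ terms are at most $C_k\tau_*^c\epsilon^{7/2}\le C_k\epsilon^{13/4}$ for small $\zeta$. Hence

$$
[s]_3=\frac{\epsilon^3}8\sum[F^{\tau_*}_{n_1n_2}]_{n_3}+O(\epsilon^{13/4}),\qquad F^\tau_{n_1n_2}=DR_{n_2}DR_{n_1}DR_3\,s .\tag{25}
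$$

The sum is over the eight walks $3\to n_1\to n_2\to n_3$ with steps $\pm1$. Neither $n_1$ nor $n_2$ can vanish.

Locality alone bounds $F^{\tau_*}$ by $\tau_*^c$, which grows as $\epsilon\to0$. To remove this loss, we compare successive scales. The operator $R_n^{2\tau}-R_n^\tau$ has the window $\psi(t)=\chi(t/2)-\chi(t)$, which is supported in $[1,4]$. The difference $F^{2\tau}-F^\tau$ is a sum of three terms, each containing one such operator.

Apply Eq. (20) to that operator and Eq. (21) to those acting after it. This gives $\|F^{2\tau}-F^\tau\|\prec\Delta_\tau$. Summing over the scales, for large $k$,

$$
\|F^{\tau_*}-F^\tau\|\le C_k\big(\tau^{c-k}+\epsilon^{13/4}\big).\tag{26}
$$

Now fix $k$, take $\tau=\tau_0$, and use $\|F^{\tau_0}\|\le\tau_0^c$. Equation (25) gives $|V_{3\omega}|\le\Lambda^A\epsilon^3$. ∎

### C. Height of the peak

Equation (2) excludes $\alpha>0$. To show that $\alpha$ is exactly zero, we must check that $\rho_2$ does not tend to zero with $I_0$ at every temperature. We prove that, for any fixed $\omega$ and $\mathcal L$,

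$$
\lim_{T\to\infty}\ \limsup_{I_0\to0}\ \sup_{L,\{J_b\}}\Big|\,2T^4\rho_2-\frac1N\sum_b\mathbf e_bJ_b^2\Big|=0 .\tag{27}
$$

In this subsection, constants may depend on $\omega$ and $\mathcal L$.

By Eq. (23), only the walk $3\to2\to1\to0$ contributes to Eq. (25) at leading order. Write $F=F^\tau_{21}$. Equation (5) gives $[F]_0=[P_1F]_0+O(\tau^c\epsilon)$. With Eq. (26), for every $k$,

$$
\rho_2=-3\,\mathrm{Re}\,[P_1F]_0+O_k(\tau^{-k}+\epsilon^{1/4}).\tag{28}
$$

We choose $\tau$ within a factor of two of a small fixed power of $T$. We then take $k$ so large that $\tau^{-k}=o(T^{-4})$.

Let $E_m=e^{im\cdot\theta}$. Under the dynamics with $J=0$, the vector $m$ evolves by $e^{-Kt}$, and $E_m$ acquires the weight $\exp(-T\int|m|^2dt)$. The Josephson part of $\mathcal G$ and the operator $D$ act as

$$
E_m\mapsto\tfrac12\sum_bJ_bm_b\,(E_{m-1_b}-E_{m+1_b}),\qquad DE_m=i(\mathbf e\cdot m)E_m ,
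$$

where $1_b$ is the unit vector of link $b$.

Duhamel's formula thus writes $P_1F_x$ as an integral over histories $m(t)$ that start at $\pm1_x$. Each history has jumps $\pm1_b$ and three insertions of $D$, and it ends one time unit after the third insertion. We stop expanding at the tenth jump and keep the remaining operators exact.

The sum over the positions of the jumps costs at most $\tau^c$. Indeed, $|(e^{-Kt})_{bb'}|\le\min(1,e^{\tau^2-|b-b'|})$ as in Eq. (14). A history reaching a distance $d$ from $x$ therefore has amplitude at most $\tau^ce^{-d/\tau^c}$. Lemma 1, at scale $\tau+d$, bounds its unexpanded part by $(\tau+d)^c$.

The number $\mathbf e\cdot m$ is always an integer, since $K\mathbf e=0$. The same kernel bound gives $|\mathbf e\cdot m|\le\tau^c(|m|+e^{-\tau})$. Hence there is an absolute $c''\ge1$ such that $|m|<\tau^{-c''}$ forces $\mathbf e\cdot m=0$.

The jumps divide a history into intervals. Call an interval *charged* if $|m|\ge\tau^{-c''}$ somewhere in it. The first interval is charged, and so is at least one of any two adjacent intervals. An insertion of $D$ in an uncharged interval gives zero.

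Put $\ell=\tau^{2c''+1}/T$. Between jumps, $|m|$ changes at a relative rate of at most $12/\mathcal L$. For large $T$, a charged interval longer than $\ell$ therefore has weight at most $e^{-\tau/4}$. We discard such histories, with total error $o(T^{-4})$. Three cases remain.

1. *Ten jumps.* At least five of the intervals ending in a jump are charged. The contribution is $O(\tau^c\ell^5)$.

2. *Two to nine jumps.* Each insertion lies within $\ell$ of the preceding jump or of the start. The first jump lies within $\ell$ of the start. The last jump follows all three insertions, since otherwise the final interval would be charged and long. It lies within $\ell$ of either the previous jump or the end. Five time variables are thus confined, and the contribution is again $O(\tau^c\ell^5)$.

3. *At most one jump.* There must be exactly one jump, at a time $t\le\ell$ after all three insertions. It must cancel the initial vector $\pm1_x$.

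The first two cases contribute $o(T^{-4})$. In the third, $|m|=O(\ell)$ after the jump, so the weight is $e^{-Tt}[1+O(T\ell^2)]$. The final observable obeys

$$
|E_m-1|\le C\ell\sum_be^{-|b-x|}|(K\theta)_b| .
$$

Equation (6) with $X=K\theta$, together with Eq. (8), gives $\langle\!\langle(K\theta)^2\rangle\!\rangle=O(T)$. We may therefore replace $E_m$ by 1, with mean error $O(\ell\sqrt T)=o(1)$. The windows and phase factors in the $R_n$ are $1+O(\ell)$.

Each of the two starting signs supplies a factor $-J_x^2/4$. The leading contribution of a link $x$ along $y$ is then

$$
-\frac{J_x^2}{2}\int_0^\infty\frac{t^3}{6}\,e^{-Tt}\,dt=-\frac{J_x^2}{2T^4}.
$$

Inserting this in Eq. (28) proves Eq. (27).

For the $\pm J$ model, Eqs. (2) and (27) give our main conclusion. For every $\omega,\mathcal L,T_0>0$ there are positive constants $C_-$, $C_+$ and $I_*$ such that

$$
\boxed{\;C_-\le\sup_{T\ge T_0}|\rho_2|\le C_+\qquad\text{for all }0<I_0\le I_*\;}\tag{29}
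$$

for every size and every arrangement of the π junctions. Since Eq. (27) also fixes the sign of $\rho_2$, the same bounds hold after averaging over disorder. Thus $\alpha=0$, even when $L\to\infty$ is taken before $I_0\to0$.

## IV. Discussion

Equation (29) applies to the parameters $\mathcal L=1$ and $\omega=0.001$ of Ref. [5]. Its temperature range can include both $T_p\approx0.8$ and $T_{cg}\approx0.29$. The exponents 1.1 and 0.5 of Refs. [5,6] can therefore describe only an intermediate range of currents.

At fixed $T$ and $\mathcal L$ and small $\omega$, Eq. (2) allows a law $|\rho_2|\sim I_0^{-\alpha}$ only for $I_0\gtrsim\omega^{A/\alpha}$. A true divergence, such as the one predicted by critical scaling, requires the frequency to go to zero with the current. We have not optimized $A$, so this bound does not locate the crossover numerically.

Equation (2) also affects the interpretation of finite-size data. In Ref. [5], the saturation of the peak height with $L$ was one of the arguments against a phase transition at $T_p$. At fixed frequency, the height remains bounded at a true transition as well. This test therefore cannot distinguish the two cases. Our results do not decide whether the experimental peak marks the chiral glass transition.

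For the linear resistivity, Eq. (9) proves positivity at every temperature at nonzero frequency. Equation (10) proves a nonzero dc resistivity at any given $T>0$, provided the screening is strong enough. It does not reach $T_p$ at $\mathcal L=1$, and we have not proved that the chiral glass is Ohmic at zero frequency. Such a proof would have to use the frustration. Our bounds also apply to the uniform array, which is understood to be superconducting at low temperature [21].
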